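\documentclass{amsart}

\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\M{{\mathcal M}}
\def\cC{{\mathcal C}}
\def\G{\Gamma}
\def\w{\omega}
\def\Ql{{\Q_\ell}}
\def\Zl{{\Z_\ell}}
\def\Kbar{{\overline{K}}}
\def\kbar{{\overline{k}}}
\def\Sp{{\mathrm{Sp}}}
\def\GSp{{\mathrm{GSp}}}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Jac{\operatorname{Jac}}
\newcommand\Push{\operatorname{Push}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}

\begin{document}

\title{Galois Sections of Generic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

Let $C$ be a geometrically connected, smooth, projective curve of genus $g\ge 2$
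over a field $K$. Its \'etale fundamental group is an extension
\begin{equation}
\label{eqn:fund}
1 \to \pi \to \pi_1(C) \to G_K \to 1
\end{equation}
of the absolute Galois group of $K$ by $\pi=\pi_1(C\otimes_K\Kbar)$, and a
rational point of $C$ splits it. When $K$ is finitely generated over $\Q$,
Grothendieck's Section Conjecture \cite{grothendieck} predicts that each
conjugacy class of splittings comes from exactly one rational point. Hain
\cite[Thm.~2]{hain:rational} verified this for the generic curve of genus $g\ge
5$ with a level structure, by showing that there are no splittings. In this
paper we give a short proof of his theorem, in the following stronger form. Here
$\M_g[m]$ is the moduli stack of genus $g$ curves with a level $m$ structure, and
$H_\Zl$ is the maximal abelian pro-$\ell$ quotient of $\pi$.

\begin{bigtheorem}
\label{thm:main}
Let $k$ be any field of characteristic zero, let $g\ge 3$ and $m\ge 1$, and let
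$C$ be the generic curve over $K=k(\M_g[m])$. Then the extension
(\ref{eqn:fund}) does not split. In fact, if the prime $\ell$ divides $g-1$, its
pushout along $\pi\to H_\Zl$ does not split.
\end{bigtheorem}

Hain's statement is the first assertion, for $g\ge 5$ and for fields $k$ whose
$\ell$-adic cyclotomic character $\chi_\ell$ has infinite image for some $\ell$.

The proof has two steps. The first is to extend a splitting from the generic
point to all of $\M_g[m]$. Ramification along a divisor would produce a
holomorphic 1-form with constant periods along that divisor. But such a form can
only exist in codimension $\ge g$. The second step is topological. A splitting
over $\M_g[m]$ gives a crossed homomorphism from a mapping class group to $H_\Zl$
whose value on the push of the basepoint around a loop is, up to sign, the class
of the loop. For a simple non-separating loop, this push is a product of $g-1$
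bounding pair maps. We show that a crossed homomorphism takes the same value on
each of them, so that $g-1$ would be a unit in $\Zl$.

Apart from basic facts about fundamental groups and Dehn twists, the only inputs
are the theorem of the fixed part and the formula for the derivative of the
period map. The proof in \cite{hain:rational} uses weighted completion,
non-abelian cohomology schemes, the presentation of the Torelli Lie algebra
\cite{hain:torelli} (which rests on Johnson's computation \cite{johnson} of the
abelianized Torelli group), and a density theorem for the monodromy of divisors.
None of these is needed here.

The same tools give a short proof of Hain's companion theorem for pointed curves.

\begin{bigtheorem}
\label{thm:pointed}
Let $g\ge 4$, $n\ge 0$ and $m\ge 1$. Let $k$ be a field of characteristic zero
and $\ell$ a prime for which $\chi_\ell$ has infinite image. Let $C_n$ be the
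generic curve over $K_n=k(\M_{g,n}[m])$, and let $U$ be the group of
$\Ql$-points of the $\ell$-adic unipotent completion of $\pi$. Then $C_n(K_n)$
consists of the $n$ tautological points, and these correspond bijectively to the
$U$-conjugacy classes of splittings of the pushout of $\pi_1(C_n)\to G_{K_n}$
along $\pi\to U$.
\end{bigtheorem}

This is \cite[Thm.~3]{hain:rational}, with $g=4$ now allowed and without the
assumption that the groups $H^1(G_k,\Ql(r))$ be finite dimensional. We do not
treat the variants in \cite{hain:rational} where the moduli space is replaced by
a more general base, such as that of a topologically ample family.

Several of the ideas have a history. The plan of controlling ramification through
monodromy invariants along divisors is Hain's. He also uses the non-invertibility
of $g-1$, to find the rational points in genus 3 \cite[\S10]{hain:rational}. The
abelian obstruction in level 1 goes back to Morita \cite{morita}. Li, Litt,
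Salter and Srinivasan \cite{llss} showed, by degenerating to a cycle of $g-1$
elliptic curves, that it survives over $k(\M_g)$ and over its extensions of
degree not divisible by $g-1$. We cut the surface in the same way. Their argument
relies on the rotation of the cycle, which level structures destroy, and it does
not give Hain's theorem for general $m$. Our Proposition~\ref{prop:crossed} can
be deduced from Johnson's theorem (cf.\ \cite[Prop.~5.2]{hain:msri}); the point
here is that it has a direct proof. That proof uses handle-pushing subgroups, as
does the work of Chen and Salter \cite{chen-salter} on the discrete Birman
sequence. The infinitesimal arguments are of a classical kind; compare
\cite{cgt}.

Hain's methods have been carried further by Watanabe \cite{watanabe} in positive
characteristic, and by Luo and Watanabe. Using relative and weighted completion,
they prove that the profinite Birman sequence of a level subgroup does not split
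when $g\ge 3$ \cite{lw:birman}, and that the full Section Conjecture holds for
generic pointed curves of genus $\ge 3$ over finitely generated fields
\cite{lw:pointed}. Our proof of Theorem~\ref{thm:pointed} shares with
\cite{lw:pointed,lw:powers} the device of restricting a section to the
fundamental group of a power of the curve, and the removal of its ramification by
weights, for which see also \cite{stix}.

The proof of Theorem~\ref{thm:main} is complete at the end of
Section~\ref{sec:proof1}. The last two sections prove Theorem~\ref{thm:pointed}.

\bigskip

\noindent{\em Conventions:} Splittings are continuous, and basepoints are
suppressed. As in \cite{hain:rational}, in level $m$ it is understood that $k$
contains a chosen primitive $m$th root of unity, so that $\M_g[m]$ is
geometrically connected. Throughout, $g\ge 3$.

\section{Fundamental Groups and Inertia}
\label{sec:prelim}

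This section collects the standard facts that we use.

\subsection{Mapping class groups}

Fix a closed oriented surface $S$ of genus $g$ and a point $x\in S$. Set
$H_R=H_1(S,R)$, with intersection form $\langle\ ,\ \rangle$. Write $\G_g[m]$ and
$\G_{g,1}[m]$ for the subgroups of the mapping class groups of $S$ and $(S,x)$
that act trivially on $H_{\Z/m}$. The Torelli group is the subgroup that acts
trivially on $H_\Z$. The Dehn twist $T_e$ about a simple closed curve $e$
satisfies
\begin{equation}
\label{eqn:twist}
T_e^m(v) = v \pm m\langle v,[e]\rangle [e], \qquad v\in H_R,
\end{equation}
so that $T_e^m$ has level $m$. Pushing $x$ around loops gives the Birman exact
sequence
\begin{equation}
\label{eqn:birman}
1\to \pi_1(S,x) \xrightarrow{\ \Push\ } \G_{g,1}[m] \to \G_g[m]\to 1.
\end{equation}
If $\gamma$ is a simple loop at $x$, then, with suitable sign conventions,
\begin{equation}
\label{eqn:push}
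\Push(\gamma) = T_aT_b^{-1},
\end{equation}
where $a$ and $b$ bound an annular neighbourhood of $\gamma$ and the boundary
orientation of $a$ agrees with $\gamma$. The same holds on punctured surfaces.
See \cite[\S4.2, \S6.3]{farb-margalit}.

\subsection{The universal curve}

Suppose that $k$ is algebraically closed of characteristic zero and that $m\ge
3$. Then $M=\M_g[m]$ is a smooth quasi-projective variety carrying a universal
curve $\cC\to M$. The homotopy sequence
\begin{equation}
\label{eqn:homotopy}
1\to \pi \to \pi_1(\cC) \to \pi_1(M) \to 1
\end{equation}
is the profinite completion of (\ref{eqn:birman}). This follows from Riemann's
existence theorem and the invariance of $\pi_1$ under extension of algebraically
closed fields of characteristic zero \cite[XII, XIII]{sga1}. It is exact on the
left because $\pi$ has trivial center \cite{anderson}. The sequence
(\ref{eqn:fund}) of the generic curve is the pullback of (\ref{eqn:homotopy})
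along $G_K\to\pi_1(M)$.

\subsection{Purity}

Let $Y$ be a smooth variety over a field $F$ of characteristic zero. A prime
divisor $D$ of $Y$ has inertia and decomposition groups $I_D\subseteq
G_D\subseteq G_{F(Y)}$, defined up to conjugacy. One has $G_D/I_D=G_{F(D)}$, and
$I_D\cong\widehat{\Z}(1)$ as a $G_D$-module. In particular, $I_D$ is central in
$G_D$ when $F$ is algebraically closed. The map $G_D\to\pi_1(Y)$ factors through
a surjection onto $\pi_1(D^\circ)$, where $D^\circ$ is the smooth locus of $D$.
By purity of the branch locus \cite[X.3.1]{sga1}, $\pi_1(Y)$ is the quotient of
$G_{F(Y)}$ by the closed normal subgroup generated by the $I_D$.

\section{Crossed Homomorphisms of Mapping Class Groups}
\label{sec:crossed}

All subsurfaces in this section lie in $S-\{x\}$. Call a compact connected
subsurface of genus one a {\em handle} if it has one boundary component, and a
{\em bridge} if it has two boundary components and connected complement. The
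boundary curves $a,b$ of a bridge are given the boundary orientation. Thus
$[a]=-[b]$ is primitive, and the bounding pair map $T_aT_b^{-1}$ lies in the
Torelli group.

\begin{proposition}
\label{prop:crossed}
Let $R$ be $\Zl$ or $\Ql$, and let $c:\G_{g,1}[m]\to H_R$ be a crossed
homomorphism: $c(\phi\psi)=c(\phi)+\phi\, c(\psi)$. Then there is $\lambda\in R$
such that
$$
c(T_aT_b^{-1})=\lambda[a] \quad\text{and}\quad
c(\Push(\gamma))=(1-g)\lambda[\gamma]
$$
for every bridge with boundary $a\cup b$ and every $\gamma\in\pi_1(S,x)$.
\end{proposition}

\begin{proof}
On the Torelli group $c$ is a homomorphism, and
$c(\phi\tau\phi^{-1})=\phi\,c(\tau)$ for all $\tau$ in the Torelli group and
$\phi\in\G_{g,1}[m]$. Taking $\phi=T_e^m$ and using (\ref{eqn:twist}), we see
that for such $\tau$
\begin{equation}
\label{eqn:orth}
\langle c(\tau),[e]\rangle = 0 \quad\text{whenever $\tau$ commutes with $T_e$.}
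\end{equation}
We will twice use the following remark. If a homomorphism from a direct summand
of $H_\Z$ to $H_R$ takes each primitive vector to a multiple of itself, then it
is multiplication by a scalar. (Compare its values on two basis vectors and on
their sum.) Recall also that primitive classes are represented by non-separating
simple loops.

\smallskip
{\em Step 1: Bridges.}
If $P$ is a handle, the curves disjoint from $\partial P$ span $H_\Z$. So
$c(T_{\partial P})=0$ by (\ref{eqn:orth}). If $\Sigma$ is a bridge with boundary
$a\cup b$, the curves disjoint from $a\cup b$ span $[a]^\perp$. So
$$
c(T_aT_b^{-1})=\lambda(\Sigma)[a]
$$
for some $\lambda(\Sigma)\in R$, which is unchanged when $a$ and $b$ are
interchanged.

\smallskip
{\em Step 2: All bridges $\Sigma$ that contain a given handle $P$ have the same
$\lambda(\Sigma)$.}
Collapse $P$ to a point $p$. This turns $S-\{x\}$ into a once punctured surface
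$S'$ of genus $g-1$, whose first homology we identify with $H_1(P)^\perp\subset
H_\Z$. The mapping class group of $S-\{x\}$ relative to $P$ maps onto that of
$(S',p)$, with kernel generated by $T_{\partial P}$
\cite[Prop.~3.19]{farb-margalit}. Let $B$ be the inverse image of the
point-pushing subgroup $\pi_1(S',p)$.

The bridges that contain $P$ in their interior are the inverse images
$\Sigma_\alpha$ of annular neighbourhoods of non-separating simple loops $\alpha$
at $p$. By (\ref{eqn:push}), the push along $\alpha$ lifts to the bounding pair
map $T_aT_b^{-1}$ of $\Sigma_\alpha$, where $[a]=[\alpha]$. These lifts and
$T_{\partial P}$ generate $B$, so $B$ maps to the Torelli group. Since
$c(T_{\partial P})=0$, the map $c$ induces a homomorphism $\pi_1(S',p)\to H_R$,
and hence a homomorphism
$$
H_1(P)^\perp\to H_R,\qquad [\alpha]\mapsto \lambda(\Sigma_\alpha)[\alpha].
$$
By the remark, $\lambda(\Sigma_\alpha)$ does not depend on $\alpha$. Denote it by
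$\lambda(P)$.

\smallskip
{\em Step 3: If $P$ and $P'$ are disjoint handles, then
$\lambda(P)=\lambda(P')$.}
Choose simple closed curves $e_1,e_2$ in $P$ that cross once, and likewise
$e_4,e_5$ in $P'$. Let $e_3$ be a band sum of parallel copies of $e_1$ and $e_5$
along an arc that misses these four curves. Then $e_1,\dots,e_5$ is a chain:
consecutive curves cross once, and all other pairs are disjoint. A regular
neighbourhood $P_i$ of $e_i\cup e_{i+1}$ is a handle, and $P_1,P_4$ are isotopic
to $P,P'$. A regular neighbourhood of $e_i\cup e_{i+1}\cup e_{i+2}$ has genus one
and two boundary curves. These have class $\pm[e_i]\pm[e_{i+2}]$, which pairs
non-trivially with $e_{i-1}$ or $e_{i+3}$, so they do not separate. The
neighbourhood is therefore a bridge containing $P_i$ and $P_{i+1}$. Hence
$\lambda(P_1)=\lambda(P_2)=\lambda(P_3)=\lambda(P_4)$.

\smallskip
{\em Step 4: Pushing the basepoint.}
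Let $\gamma$ be a non-separating simple loop at $x$, and $P$ a handle disjoint
from it. Write $\Push(\gamma)=T_aT_b^{-1}$ as in (\ref{eqn:push}). The complement
of the annulus has genus $g-1$. Cut it along curves $a=a_0,a_1,\dots,a_{g-1}=b$
into bridges $\Sigma_1,\dots,\Sigma_{g-1}$, where $\partial\Sigma_i=a_{i-1}\cup
a_i$ and $P\subset\Sigma_1$. As a boundary curve of $\Sigma_i$, the curve
$a_{i-1}$ has class $-[\gamma]$. The $\Sigma_i$ contain pairwise disjoint
handles, so $\lambda(\Sigma_i)=\lambda(P)$ for all $i$. Therefore
$$
c(\Push(\gamma))=\sum_{i=1}^{g-1}c\big(T_{a_{i-1}}T_{a_i}^{-1}\big)
=(1-g)\lambda(P)[\gamma].
$$
By the remark, $c\circ\Push$ induces multiplication by a scalar on $H_\Z$. Every
handle is disjoint from some such $\gamma$, so this scalar equals
$(1-g)\lambda(P)$ for all $P$. Thus $\lambda=\lambda(P)$ is independent of $P$,
and both formulas follow.
\end{proof}

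\section{Monodromy along Divisors}
\label{sec:divisors}

Let $m\ge 3$, and let $D$ be a smooth, connected, locally closed subvariety of
$M=\M_g[m]$. When $k=\C$, the groups $H^1(C_t,\C)$ of the fibers form a flat
bundle over $D$, with connection $\nabla$. It contains the Hodge bundle, whose
fiber $H^{1,0}_t$ is the $g$-dimensional space of holomorphic 1-forms on $C_t$.
We need two classical facts.

The first is the {\em theorem of the fixed part} \cite[4.1.2]{deligne},
\cite[(7.22)]{schmid}: over a smooth quasi-projective variety, the Hodge
components of a global flat section of a polarized variation of Hodge structure
are flat.

The second is the formula for the derivative of the period map
\cite[Ch.~10]{voisin}. The cotangent space $T_t^\ast M$ is the space of
holomorphic quadratic differentials on $C_t$. With this identification suitably
normalized, one has
\begin{equation}
\label{eqn:period}
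\langle\nabla_\xi\,\w,\eta\rangle=\xi(\w_t\,\eta_t)
\end{equation}
for all $\xi\in T_tD$ and all local holomorphic sections $\w,\eta$ of the Hodge
bundle.

\begin{lemma}
\label{lem:flat}
If $k=\C$ and the Hodge bundle has a non-zero flat section $\w$ over some open
ball in $D$, then $D$ has codimension $\ge g$ in $M$.
\end{lemma}

\begin{proof}
By (\ref{eqn:period}), $T_tD$ annihilates the $g$-dimensional subspace $\w_t\cdot
H^{1,0}_t$ of $T_t^\ast M$.
\end{proof}

\begin{proposition}
\label{prop:invariants}
If $k$ is algebraically closed of characteristic zero and $D$ has codimension
one, then $\pi_1(D)$ fixes no non-zero element of $H_\Zl$.
\end{proposition}

\begin{proof}
The variety $D$ is defined over an algebraically closed subfield of $k$ that
embeds in $\C$, and its monodromy is unchanged by extension of algebraically
closed fields. So we may take $k=\C$. A non-zero invariant then gives a non-zero
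global flat section of the bundle of the $H^1(C_t,\C)$. Its Hodge components and
their complex conjugates are flat. One of these is a non-zero section of the
Hodge bundle, contrary to Lemma~\ref{lem:flat}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof1}

Since $g\ge 3$, some prime $\ell$ divides $g-1$, so it suffices to prove the
second assertion. A splitting over $K$ restricts to one over $\kbar(\M_g[3m])$.
We may therefore assume that $k$ is algebraically closed and that $m\ge 3$. Let
$$
0\to H_\Zl\to Q\to\pi_1(M)\to 1
$$
be the pushout of (\ref{eqn:homotopy}) along $\pi\to H_\Zl$. A splitting of the
extension in the theorem is the same as a continuous homomorphism $s:G_K\to Q$
that lifts $G_K\to\pi_1(M)$. Suppose that there is one.

Let $D$ be a prime divisor of $M$. The group $I_D$ has trivial image in
$\pi_1(M)$, so $s(I_D)\subseteq H_\Zl$. It is central in $G_D$, so $s(I_D)$ is
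fixed by $\pi_1(D^\circ)$. By Proposition~\ref{prop:invariants}, $s(I_D)=0$.
Purity now implies that $s$ factors through a section of $Q\to\pi_1(M)$.

Denote the image of $q\in Q$ in $\pi_1(M)$ by $\bar q$. Then $c(q)=s(\bar
q)q^{-1}$ is a crossed homomorphism $Q\to H_\Zl$ whose restriction to $H_\Zl$ is
$-1$. Its pullback along $\G_{g,1}[m]\to\pi_1(\cC)\to Q$ takes $\Push(\gamma)$ to
$-[\gamma]$. Proposition~\ref{prop:crossed} gives $\lambda\in\Zl$ with
$(g-1)\lambda=1$. This is impossible, as $\ell$ divides $g-1$. \qed

\section{Unipotent Sections}
\label{sec:unipotent}

Let $\ell$ be any prime, and let $C/K$ be as in Theorem~\ref{thm:main}. The group
$U$ of Theorem~\ref{thm:pointed} is the inverse limit of its quotients by the
terms $U=U^1\supseteq U^2\supseteq\cdots$ of its closed lower central series. Set
$V=H_\Ql$ and $V_r=U^r/U^{r+1}$. Then $V_r$ is a quotient of $V^{\otimes r}$, and
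$$
V_1=V,\qquad V_2=\Lambda^2V/\Ql\theta,
$$
where $\theta$ is dual to the intersection form \cite{labute}. The commutator
$V\times V\to V_2$ is $(u,v)\mapsto u\wedge v$. It is non-zero when $u$ and $v$
are linearly independent, because $\theta$ is not decomposable. The Lie algebra
$\bigoplus V_r$ has trivial center \cite{asada-kaneko}, and hence so does $U$.

Let
$$
1\to U\to E\to G_K\to 1
$$
be the pushout of (\ref{eqn:fund}) along $\pi\to U$, and let $\iota:\pi_1(C)\to
E$ be the natural map. In this section we show that $E$ does not split. We first
need the analogue of Proposition~\ref{prop:invariants} for $V_2$.

\begin{lemma}
\label{lem:weight2}
Under the hypotheses of Proposition~\ref{prop:invariants}, $\pi_1(D)$ fixes no
non-zero element of $V_2$.
\end{lemma}

\begin{proof}
Again we may take $k=\C$. As an $\Sp(V)$-module, $V_2$ is the space of traceless
endomorphisms of $V$ that are self-adjoint for $\langle\ ,\ \rangle$. So we must
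show that a global flat self-adjoint endomorphism $A$ of the bundle of the
$H^1(C_t,\C)$ is a scalar.

The component of $A$ of type $(1,-1)$ is flat. Its image is thus a flat subbundle
of the Hodge bundle, and vanishes by Lemma~\ref{lem:flat}. The same applies to
the complex conjugate of $A$. Hence $A$ preserves $H^{1,0}$ and $H^{0,1}$.

Fix $t\in D$. After subtracting a scalar from $A$, we may assume that its kernel
$N$ on $H^{1,0}_t$ is non-zero. Since $\langle\nabla_\xi
A\w,\eta\rangle=\langle\nabla_\xi\w,A\eta\rangle$, formula (\ref{eqn:period})
gives
$$
\xi(A\w\cdot\eta)=\xi(\w\cdot A\eta),\qquad \xi\in T_tD,\quad
\w,\eta\in H^{1,0}_t.
$$
So all products of an element of $N$ with an element of $AH^{1,0}_t$ lie in the
conormal line of $D$. The dimensions of these two spaces add up to $g\ge 3$. If
both were non-zero, the products would span a space of dimension $\ge 2$. Thus
$A$ vanishes on $H^{1,0}_t$ and, being self-adjoint, on its dual $H^{0,1}_t$.
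\end{proof}

The next result is the case $n=0$ of Theorem~\ref{thm:pointed}. The commuting
bounding pair maps that detect the obstruction were also used in
\cite[\S10]{hain:torelli}.

\begin{proposition}
\label{prop:unpointed}
If $g\ge 4$, then $E\to G_K$ has no continuous section.
\end{proposition}

\begin{proof}
As in Section~\ref{sec:proof1}, assume that $k=\kbar$ and $m\ge 3$. Let $Q'$ be
the pushout of (\ref{eqn:homotopy}) along $\pi\to U/U^3$. A section gives a lift
$s:G_K\to Q'$ of $G_K\to\pi_1(M)$. For each prime divisor $D$, the group
$s(I_D)\subseteq U/U^3$ is centralized by $s(G_D)$. It lies in $V_2$ by
Proposition~\ref{prop:invariants}, and is then trivial by
Lemma~\ref{lem:weight2}. So $s$ factors through $\pi_1(M)$.

For $\phi\in\G_{g,1}[m]$, write $s(\bar\phi)=c(\phi)\phi$ in $Q'$, with
$c(\phi)\in U/U^3$. Modulo $U^2$, the map $c$ is a crossed homomorphism that takes
$\Push(\gamma)$ to $-[\gamma]$. Its constant $\lambda$ in
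Proposition~\ref{prop:crossed} is therefore $1/(g-1)$.

Since $g\ge 4$, there are two disjoint bridges whose union has connected
complement. Let $\tau=T_aT_b^{-1}$ and $\tau'=T_{a'}T_{b'}^{-1}$ be their
bounding pair maps. The classes $[a]$ and $[a']$ are linearly independent, and
are represented by loops at $x$ that miss both bridges. The maps $\tau$ and
$\tau'$ fix these loops and act trivially on $V_2$. So they centralize the
inverse image of $\Ql[a]+\Ql[a']$ in $U/U^3$. This contains $c(\tau)$ and
$c(\tau')$, whose images in $V$ are $\lambda[a]$ and $\lambda[a']$.

As $\tau$ and $\tau'$ commute, so do $s(\bar\tau)=c(\tau)\tau$ and
$s(\bar\tau')=c(\tau')\tau'$. It follows that $c(\tau)$ and $c(\tau')$ commute.
But their commutator is $\lambda^2[a]\wedge[a']\neq 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pointed}}
\label{sec:proof2}

We keep the notation of Section~\ref{sec:unipotent}, and assume that $\chi_\ell$
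has infinite image. The field $K_n$ is the function field of the $K$-variety
$C^n$, the curve $C_n$ is $C\otimes_KK_n$, and its tautological points are the
projections $x_j:C^n\to C$. The splittings in Theorem~\ref{thm:pointed} are
therefore the continuous homomorphisms $s:G_{K_n}\to E$ over $G_K$. The one
defined by $x_j$ is
$$
s_j: G_{K_n}\to\pi_1(C^n)\xrightarrow{\ x_{j\ast}\ }\pi_1(C)
\xrightarrow{\ \iota\ }E.
$$
Here $\pi_1(C^n)$ is the $n$th fiber power of $\pi_1(C)$ over $G_K$. It is an
extension of $G_K$ by $\pi^n$.

The image of $G_K$ in $\GSp(V)$ contains an open subgroup of $\Sp(V)$, and its
multiplier $\chi_\ell$ has open image. So the image of each open subgroup $G$ of
$G_K$ is open. In particular, some element of $G$ acts on $V$ as a scalar $t$ of
infinite order. It acts as $t^r$ on $V_r$ and as $t^2$ on $\Ql(1)$. Since $V$ and
$V_2$ are absolutely irreducible $G$-modules of dimension $>1$, we obtain
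\begin{equation}
\label{eqn:weights}
\Hom_G(\Ql(1),V_r)=0,\qquad \Hom_G(V,V_{r+1})=0,\qquad \End_G V=\Ql
\end{equation}
for all $r\ge 1$. Define the {\em leading term} of a non-trivial homomorphism
into $U$ to be the induced homomorphism into $V_r$, where $r$ is the largest
integer such that $U^r$ contains the image.

\begin{lemma}
\label{lem:factor}
Each $s$ factors through $\pi_1(C^n)$. Either it factors through $G_K$, or
$s=\sigma\circ x_{j\ast}$ for some $j$, where $\sigma:\pi_1(C)\to E$ is a
continuous homomorphism over $G_K$ whose restriction to $\pi$ induces a non-zero
scalar on $V$.
\end{lemma}

\begin{proof}
If $D$ is a prime divisor of $C^n$, then $s(I_D)\subseteq U$ and the image of
$G_D$ in $G_K$ is open. A leading term of $s|_{I_D}$ would be a non-zero
$G_D$-equivariant map $\widehat{\Z}(1)\to V_r$, contrary to (\ref{eqn:weights}).
The first assertion follows by purity.

Similarly, if $s$ is non-trivial on the $j$th factor of $\pi^n$, its leading term
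there is a $G_K$-equivariant map $V\to V_r$. So $r=1$, and this map is a scalar
$z_j\neq 0$. This cannot happen for two indices $i\neq j$, since the two factors
commute, while $z_iu\wedge z_jv$ is not always zero in $V_2$. Thus $s$ is trivial
on all factors but at most one.
\end{proof}

\begin{lemma}
\label{lem:rigid}
Every $\sigma$ as in Lemma~\ref{lem:factor} is $U$-conjugate to $\iota$.
\end{lemma}

\begin{proof}
Choose $\gamma_0\in\pi_1(C)$ that acts on $V$ as a scalar $t$ of infinite order,
and set $e=\iota(\gamma_0)$. Then $\sigma(\gamma_0)=ue$ with $u\in U$. If $u\in
U^r$, conjugating $\sigma$ by $w\in U^r$ changes the class of $u$ in $V_r$ by
$(1-t^r)$ times that of $w$. So we can arrange that $u\in U^{r+1}$. The product
of the successive conjugating elements converges in $U$, and we may therefore
assume that $\sigma(\gamma_0)=e$.

By the universal property of unipotent completion, $\sigma|_\pi$ extends to an
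algebraic endomorphism $\varphi$ of $U$. It acts on $V$ as a scalar $z\neq 0$,
hence on $V_r$ as $z^r$, and so is an automorphism. Writing $\Ad$ for conjugation
on $U$, we have
\begin{equation}
\label{eqn:intertwine}
\varphi\circ\Ad\iota(\gamma)\circ\varphi^{-1}=\Ad\sigma(\gamma),
\qquad\gamma\in\pi_1(C),
\end{equation}
because $\varphi\circ\Ad\iota(\gamma)$ and $\Ad\sigma(\gamma)\circ\varphi$ agree
on the Zariski dense subgroup $\iota(\pi)$. In particular, $\varphi$ commutes
with $\Ad e$. The $t^r$ are distinct, so the eigenspaces of $\Ad e$ decompose the
Lie algebra of each $U/U^{N+1}$ as $V_1\oplus\dots\oplus V_N$. The map $\varphi$
preserves this decomposition and is $z^r$ on the $r$th summand.

We claim that $z=1$. Let $\tau=T_aT_b^{-1}$ be the bounding pair map of a bridge
$\Sigma$. By (\ref{eqn:homotopy}), applied over $\kbar$ in level $3m$, some
$\gamma\in\pi_1(C)$ acts on $\pi$ as $\tau$ does. It acts on $V_1\oplus V_2$ as
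$1+J$, where $J:V_1\to V_2$ takes the class of a loop $\beta$ to that of
$\tau(\beta)\beta^{-1}$. Let $y\in V$ be the class of
$\sigma(\gamma)\iota(\gamma)^{-1}\in U$. The two sides of (\ref{eqn:intertwine})
act on $V_1\oplus V_2$ as $1+zJ$ and $1+J+y\wedge(\ )$. So
$$
(z-1)J(v)=y\wedge v\qquad\text{for all }v\in V.
$$
The map $\tau$ fixes the loops that miss $\Sigma$. Their classes span a space of
dimension $2g-3\ge 2$, which forces $y=0$. On the other hand, let $\beta$ enter
$\Sigma$ along an arc that crosses $a$ once, run around a non-separating curve in
a handle of $\Sigma$, and return along the arc. Then $\tau(\beta)$ is the
conjugate of $\beta$ by a loop homologous to $\pm a$, so
$J[\beta]=\pm[a]\wedge[\beta]\neq 0$. This proves the claim.

Thus $\varphi$ is the identity. By (\ref{eqn:intertwine}), each
$\sigma(\gamma)\iota(\gamma)^{-1}$ lies in the center of $U$, which is trivial.
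\end{proof}

The following consequence is the case of the universal curve in
\cite[Thm.~1]{hain:rational}. As explained there, it goes back to Hubbard and to
Earle and Kra.

\begin{corollary}
\label{cor:points}
For all $g\ge 3$ and all fields $k$ of characteristic zero,
$C_n(K_n)=\{x_1,\dots,x_n\}$.
\end{corollary}

\begin{proof}
A given point $f\in C_n(K_n)$ is defined over a finitely generated subfield of
$k$, so we may assume that $\chi_\ell$ has infinite image. The point is a
rational map $C^n\to C$. It is a morphism, since $C\otimes_K\Kbar$ embeds in an
abelian variety. Apply Lemmas~\ref{lem:factor} and \ref{lem:rigid} to the
splitting that it defines. They show that, on the geometric $\ell$-adic first
homology, $f$ induces either zero or the same map as some $x_j$.

In the first case $f$ is constant. It is then a $K$-point of $C$, contrary to
Theorem~\ref{thm:main}. In the second case $f-x_j:C^n\to\Jac C$ is a constant
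$\delta$. Translation by $\delta$ then restricts to an automorphism of
$C\otimes_K\Kbar$ that acts trivially on homology. Its Lefschetz number is
$2-2g\neq 0$, so it has a fixed point. Hence $\delta=0$ and $f=x_j$.
\end{proof}

Finally, suppose that $g\ge 4$. By Proposition~\ref{prop:unpointed}, no splitting
$s$ factors through $G_K$. By Lemmas~\ref{lem:factor} and \ref{lem:rigid}, each
is therefore conjugate to some $s_j$. No two of the $s_j$ are conjugate, as $s_j$
is non-trivial on the $j$th factor of $\pi^n$ and on no other. Together with
Corollary~\ref{cor:points}, this proves Theorem~\ref{thm:pointed}. \qed

\end{document}
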